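\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On time inhomogeneous skew diffusions\\ with infinitely many moving interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
$$
X_t=x+\int_0^t\sigma(s,X_s)\,dW_s+\int_I m(di)\int_0^t\beta(s,i)\,dL^{\gamma_i}_s(X).
$$
Here $m$ is a finite measure, $L^{\gamma_i}(X)$ is the symmetric local time of $X$ on a curve $\gamma_i$, and $\sigma$ is elliptic and H\"older continuous in space. Both $\beta$ and $\sigma$ are only Borel in time. The curves may be dense, may have infinite variation, and may cross, subject to an explicit bound on the mass carried through each point.

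We prove that solutions exist from every starting point if and only if, at almost every time, the atoms of the drift lie in $[-1,1]$. The solution is unique in law and strong Markov, and its transition density is an explicit series. It is strong and pathwise unique when $\sigma$ is $1/2$-H\"older in space. Two examples show that the bound at crossings cannot be raised and that the regularity required of the curves is optimal up to logarithms.

\medskip
\noindent\textbf{Keywords:} Skew Brownian motion; Local time on curves; Measure-valued drift; Pathwise uniqueness.
\end{abstract}

\section{Introduction}

\subsection{Presentation}

Let $W$ be a standard Brownian motion for a filtration $(\cF_t)$ satisfying the usual conditions. The time inhomogeneous skew Brownian motion (ISBM) is the solution of
\begin{equation}\label{isbm}
X_t=x+W_t+\int_0^t\beta(s)\,dL^0_s(X),
\end{equation}
where $L^0(X)$ is the symmetric local time at $0$. For constant $\beta$, Harrison and Shepp \cite{HS} showed that \eqref{isbm} is solvable exactly when $|\beta|\le1$. For variable $\beta$, pathwise uniqueness is due to Weinryb \cite{We}. The main theorem of \'Etor\'e and Martinez \cite{EM1} states that, for every Borel $\beta$ with values in $[-1,1]$, there is a unique strong solution, and that it is a strong Markov process with an explicit transition density. Bouhadou and Ouknine \cite{BO} gave another construction and a limit theorem. These works rest on the fact that $|X|$ is a reflected Brownian motion, which is special to one fixed interface. Localisation extends them to isolated interfaces, but not to interfaces that accumulate or meet.

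In the time homogeneous case much more is known. Le Gall \cite{LG} replaced $\beta\delta_0$ by any finite signed measure with atoms in $(-1,1)$, using a change of scale that removes the local times. His method was carried over to time dependent coefficients by \'Etor\'e and Martinez \cite{EM2}, for finitely many disjoint $C^1$ curves, and by Wilson \cite{Wi}, for more general measures. The change of scale then has to be differentiated in time, so Borel skewness is out of its reach. Trutnau \cite{Tr1,Tr2} treated squared Bessel and CIR processes with constant skewness on one curve. Following Portenko \cite{Po}, Kopytko, Osypchuk and Shevchuk \cite{KS,KOS} used parabolic potentials to build Feller semigroups for diffusions with finitely many nonsmooth moving membranes. Let us add that bounded measure-valued drifts are critical for Brownian scaling. In the analogous class $L^\infty_tL^d_x$, $d\ge2$, strong solutions may fail to exist, as shown by Luo and Zhao \cite{LZ}.

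\medskip

In this article we extend the theorem of \cite{EM1} to the equation
\begin{equation}\label{sde}
X_t=x+\int_r^t\sigma(s,X_s)\,dW_s+\int_I m(di)\int_r^t\beta(s,i)\,dL^{\gamma_i}_s(X),\qquad r\le t\le T,
\end{equation}
and we give a necessary and sufficient condition for existence (Theorem \ref{main}). No regularity in time is asked of $\beta$ or $\sigma$. The measure $m$ may have infinitely many atoms and a singular continuous part, and total reflection is allowed. The curves need only be slightly better than $1/2$-H\"older, and they may cross or merge. To our knowledge the result is new even for $\sigma\equiv1$ and fixed interfaces. For fixed interfaces it yields a statement that contains the existence and uniqueness theorems of both \cite{EM1} and \cite{LG} (Corollary \ref{cor}). It does not cover the diffusion coefficients with time dependent jumps allowed in \cite{EM2}, nor the degenerate ones of \cite{Tr1,Tr2}.

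\medskip

Let us describe the method. The mean local times of any solution satisfy a linear Volterra system, of the type used in \cite{Po}. The key point is that the kernel linking two curves is, up to an integrable error, the density of a Brownian passage time. Its mass is therefore at most one however close the curves are, and it vanishes when they touch. With the weight $1/(1+m(\{i\}))$ on the curve $\gamma_i$, the system becomes a contraction, in $L^1$ and in a weighted supremum norm. Only the bound $|\beta|\le1$ enters these estimates. They give uniqueness in law, and they let us pass to the limit from piecewise constant data. For pathwise uniqueness we follow the idea of \cite{We,LG} that the maximum of two solutions is a solution. This needs a different proof here, since $X-\gamma_i$ need not be a semimartingale.

\subsection{Organisation of the paper}

\begin{itemize}
\item Section 2 contains the assumptions, the known facts that we use, the formula for the transition density and the statements.
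\item In Section 3 we prove the contraction estimates and a Tanaka formula on curves.
\item In Section 4 we assume that a solution exists. We compute its law, and deduce the Markov property, a Kolmogorov criterion and pathwise uniqueness.
\item In Section 5 we construct solutions.
\item In Section 6 we show that the condition on the atoms is necessary, and we complete the proofs of the main results.
\item Section 7 gives two examples of non-uniqueness.
\end{itemize}

\section{Notations, preliminaries and main results}

\subsection{Notations and assumptions}

We fix a horizon $T>0$, a Borel set of labels $I\subset\R$ and a finite positive measure $m$ on $I$. The maps $\sigma:[0,T]\times\R\to(0,\infty)$, $\beta:[0,T]\times I\to[-1,1]$ and $(t,i)\mapsto\gamma_i(t)\in\R$ are Borel. We put
$$
a=\sigma^2,\qquad a_{s,t}(x)=\int_s^ta(u,x)\,du,\qquad w_i=\frac1{1+m(\{i\})},\qquad
\nu_t=\int_I\beta(t,i)\,\delta_{\gamma_i(t)}\,m(di).
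$$
The following assumptions are in force unless we say otherwise.
\begin{itemize}
\item[(H0)] For some $\Lambda\ge1$ and $\alpha\in(0,1)$, we have $\Lambda^{-1}\le a\le\Lambda$ and $|a(t,x)-a(t,y)|\le\Lambda|x-y|^\alpha$.
\item[(H1)] We have $|\gamma_i(t)-\gamma_i(s)|\le\omega(|t-s|)$ for all $i,s,t$, where $\omega:\R_+\to\R_+$ is nondecreasing and
$$\int_0^1\omega(u)\,u^{-3/2}\,du<\infty.$$
\item[(H2)] For every $(t,x)\in[0,T]\times\R$,
$$\int_{\{i\,:\,\gamma_i(t)=x\}}\frac{m(di)}{1+m(\{i\})}<1.$$
\end{itemize}
Any function on $[0,T]$ with modulus $\omega$ will be called an \emph{$\omega$-curve}. By monotonicity, $\omega(u)\le C\sqrt u$ on $[0,T]$.

\begin{remark}
Assumption (H1) allows $\omega(u)=\sqrt u\,(\log\frac1u)^{-1-\eps}$ near $0$, hence every H\"older exponent above $1/2$. Assumption (H2) always holds when the curves are pairwise disjoint. At a point where exactly two curves $\gamma_i,\gamma_j$ meet, it reads $m(\{i\})\,m(\{j\})<1$.
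\end{remark}

We write $G(u,z)=(2\pi u)^{-1/2}e^{-z^2/2u}$, $q(u,z)=\frac zuG(u,z)$ and $\chi_\rho(z)=\1_{\{0<|z|\le\rho\}}$. We fix an even continuous probability density $\varphi$ supported in $[-1,1]$ and put $\varphi_\eps=\eps^{-1}\varphi(\cdot/\eps)$. The positive constants $C,c$ depend only on $T,\Lambda,\alpha,\omega,m(I)$ and on the numbers $\delta,S$ of Lemma \ref{contraction}.

\subsection{Preliminaries}

The martingale problem for $dY=\sigma(t,Y)dW$ is well posed for every Borel $\sigma$ bounded away from $0$ and $\infty$ \cite[Exercise 7.3.3]{SV}. Under (H0), let $P_{s,t}$ be the transition operators of $Y$.

\begin{proposition}[see \cite{CHXZ}, Theorem 2.3]\label{heat}
$P_{s,t}$ has a density $p(s,x;t,y)$, continuous on $\{s<t\}$ and $C^2$ in $x$, which solves $\partial_sp+\frac12a(s,x)\partial^2_xp=0$ in integrated form. For $k=0,1,2$,
$$
|\partial_x^kp(s,x;t,y)|\le \frac{C\,e^{-c(y-x)^2/(t-s)}}{(t-s)^{(k+1)/2}},\qquad
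p(s,x;t,y)\ge \frac{c\,e^{-C(y-x)^2/(t-s)}}{\sqrt{t-s}}.
$$
For each $h>0$, $p$ and $p':=\partial_xp$ are H\"older continuous in $y$, uniformly on $\{t-s\ge h\}$.
\end{proposition}

The theorem in \cite{CHXZ} is stated in dimension at least two. To get the above, add an independent Brownian coordinate and integrate it out.

We also need the first step of Levi's parametrix expansion. Fix $(t,y)$ and let $Z(s,x)=G(a_{s,t}(y),y-x)$. It\^o's formula for $Z(u,Y_u)$ gives
$$
p(s,x;t,y)=Z(s,x)+\frac12\int_s^t\!\!\int_\R p(s,x;u,z)\big(a(u,z)-a(u,y)\big)\partial_z^2Z(u,z)\,dz\,du .
$$
By the Gaussian bounds, the $x$-derivative of the last term is at most $C(t-s)^{-1/2}\int_s^t(u-s)^{-1/2}(t-u)^{\alpha/2-1}du$ in absolute value. Hence
\begin{equation}\label{levi}
|p'(s,x;t,y)-q(a_{s,t}(y),y-x)|\le C(t-s)^{\alpha/2-1}.
\end{equation}

We call \emph{$\sigma$-process} any process $X_t=x+\int_r^t\sigma(s,X_s)dW_s+A_t$ on $[r,T]$, where $A$ is continuous, adapted, of finite variation and $A_r=0$. Its local times on curves are defined by the next statement, proved in Section 3. For Brownian motion such local times are classical; see for instance \cite{BB}.

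\begin{proposition}\label{lt}
Let $X$ be a $\sigma$-process and $\gamma$ an $\omega$-curve. As $\eps\to0$,
$$L^{\gamma,\eps}_t(X):=\int_r^t\varphi_\eps(X_s-\gamma(s))\,d\langle X\rangle_s$$
converges in probability, uniformly in $t$, to a continuous nondecreasing process $L^\gamma(X)$. The limit does not depend on $\varphi$, and $dL^\gamma(X)$ is carried by $\{s:X_s=\gamma(s)\}$.
\end{proposition}

When $\gamma$ has finite variation, the occupation formula shows that $L^\gamma(X)$ is the symmetric local time of $X-\gamma$ at $0$. We always use a version of $L^{\gamma_i}(X)$ that is jointly measurable with respect to $i$ \cite{SY}. A \emph{solution} of \eqref{sde} is a $\sigma$-process for which $A$ is the last term of \eqref{sde}. No moment condition is imposed.

\subsection{Transition probability density}

\begin{definition}\label{defp}
For $r<t$ and $x,y\in\R$, put $p_0=p$,
$$
p_{n+1}(r,x;t,y)=\int_r^tds\int_\R\nu_s(dz)\,p_n(r,x;s,z)\,a(s,z)\,p'(s,z;t,y),
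$$
and $p^\nu=\sum_{n\ge0}p_n$. All these kernels are set to $0$ for $t\le r$.
\end{definition}

\begin{proposition}\label{series}
These integrals converge absolutely, and $|p_n(r,x;t,y)|\le C\theta^n(t-r)^{-1/2}$ for some $\theta<1$. Consequently $|p^\nu(r,x;t,y)|\le C(t-r)^{-1/2}$ and
\begin{equation}\label{duhamel}
p^\nu(r,x;t,y)=p(r,x;t,y)+\int_r^tds\int_\R\nu_s(dz)\,p^\nu(r,x;s,z)\,a(s,z)\,p'(s,z;t,y).
\end{equation}
\end{proposition}

\begin{remark}
For the ISBM we have $p'(s,0;t,0)=0$, so the series stops at $n=1$:
$$p^\nu(r,x;t,y)=G(t-r,y-x)+\int_r^t\beta(s)\,G(s-r,x)\,q(t-s,y)\,ds.$$
This is the density found in \cite{EM1}.
\end{remark}

\subsection{Main results}

\begin{theorem}\label{main}
Assume {\rm(H0)}, {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[i)] Equation \eqref{sde} has a weak solution for every $(r,x)\in[0,T)\times\R$ if and only if
\begin{equation}\tag{A}\label{A}
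\sup_{y\in\R}|\nu_t(\{y\})|\le1\quad\text{for almost every }t\in[0,T].
\end{equation}
\item[ii)] Uniqueness in law holds, and every solution is a strong Markov process with transition density $p^\nu$. That is, for every stopping time $\tau\ge r$, on $\{\tau<t\}$,
$$\mathbb P(X_t\in dy\mid\cF_\tau)=p^\nu(\tau,X_\tau;t,y)\,dy.$$
\item[iii)] If $\alpha\ge1/2$, pathwise uniqueness holds. Under \eqref{A} there is then a unique strong solution.
\end{itemize}
\end{theorem}

Since $T$ is arbitrary, the main theorem of \cite{EM1} is the case $\sigma\equiv1$, $I=\{0\}$, $m=\delta_0$, $\gamma_0\equiv0$. For fixed interfaces (H1) and (H2) are automatic, and $\sigma$ may also have jumps.

\begin{corollary}\label{cor}
Let $I=\R$ and $\gamma_y\equiv y$, and suppose that $|\beta(t,y)|\,m(\{y\})\le1$ for all $(t,y)$. Let $\sigma(t,y)=\sigma_0(y)\sigma_1(t,y)$, where $\sigma_0$ has bounded variation, $\inf\sigma_0>0$, and $\sigma_1$ satisfies {\rm(H0)} with $\alpha=1/2$. Then \eqref{sde} has a unique strong solution.
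\end{corollary}

The solution depends continuously on $\beta$ for a weak topology. In particular, fast oscillations of the skewness in time are simply averaged.

\begin{theorem}\label{stab}
Assume {\rm(H0)}, {\rm(H1)} and {\rm(H2)}. Let $\beta^n:[0,T]\times I\to[-1,1]$ satisfy \eqref{A} and converge to $\beta$ weakly-$*$ in $L^\infty(dt\otimes m)$. Then $\beta$ satisfies \eqref{A}, and the solutions $X^n$ started from $(r,x)$ converge in law to $X$. If $\alpha\ge1/2$ and all are driven by the same $W$, then $\sup_t|X^n_t-X_t|\to0$ in probability.
\end{theorem}

\section{Estimates along curves: proof of Propositions \ref{series} and \ref{lt}}

\subsection{The contraction estimates}

By scaling,
\begin{equation}\label{q1}
|\partial_zq|\le Cu^{-3/2},\qquad |z|^\alpha\big(|q|+u|\partial_uq|\big)\le Cu^{\alpha/2-1},\qquad |q|\le Cz^{-2}.
\end{equation}
For $z\ne0$, $|q(\cdot,z)|$ is the density of the Brownian passage time at $z$. Therefore
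\begin{equation}\label{q2}
\int_0^\infty|q(u,z)|\,du=1,\qquad\int_0^v\frac{|q(u,z)|}{\sqrt{v-u}}\,du=\frac{e^{-z^2/2v}}{\sqrt v}\le\frac1{\sqrt v},
\end{equation}
whereas $q(\cdot,0)=0$. We put
$$
K(s,x;t,y)=a(t,y)\,p'(s,x;t,y),\qquad R(u)=u^{\alpha/2-1}+\omega(u)u^{-3/2},\qquad R_\rho=R+\rho^{-2}.
$$
The function $R_\rho$ is integrable on $(0,2T)$, and $u^{3/2}R_\rho(u)$ is nondecreasing.

\begin{lemma}\label{kernel}
Let $\gamma$ be an $\omega$-curve, $g:[0,T]\to[-1,1]$ a Borel function and $\rho,\lambda>0$. Then
\begin{gather}
\big|K(s,x;t,\gamma(t))-a(t,x)\,q(a_{s,t}(x),\gamma(s)-x)\big|\le CR(t-s),\label{expansion}\\
\int_s^T|g(t)K(s,x;t,\gamma(t))|\,dt\le\chi_\rho(x-\gamma(s))+C\int_s^T|g(t)|R_\rho(t-s)\,dt,\label{forward}\\
\int_r^te^{-\lambda(t-s)}\frac{a(s,\gamma(s))\,|p'(s,\gamma(s);t,y)|}{\sqrt{a_{r,s}(\gamma(s))}}\,ds\le\frac{\chi_\rho(y-\gamma(t))+\eta_\rho(\lambda)}{\sqrt{a_{r,t}(y)}},\label{backward}
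\end{gather}
where $\eta_\rho(\lambda)=C\int_0^{2T}e^{-\lambda u/4}R_\rho(u)\,du$ tends to $0$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Start from \eqref{levi} with $y=\gamma(t)$. By (H0) and the second bound in \eqref{q1}, replacing $a(t,y)$ by $a(t,x)$ and $a_{s,t}(y)$ by $a_{s,t}(x)$ costs at most $C(t-s)^{\alpha/2-1}$. By the first bound in \eqref{q1}, replacing next $\gamma(t)-x$ by $\gamma(s)-x$ costs at most $C\omega(t-s)(t-s)^{-3/2}$. This is \eqref{expansion}.

The main term in \eqref{expansion} vanishes if $x=\gamma(s)$, and is bounded by $C\rho^{-2}$ if $|x-\gamma(s)|>\rho$. In the remaining case its absolute value has integral at most $1$, by \eqref{q2} and the change of variable $u=a_{s,t}(x)$. This gives \eqref{forward}.

For \eqref{backward} we make the same replacements, now freezing the coefficients at $y$ and the curve at time $t$. Since $|a_{r,s}(x)^{-1/2}-a_{r,s}(y)^{-1/2}|\le C|x-y|^\alpha(s-r)^{-1/2}$, the fraction under the integral is at most
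$$
\frac{a(s,y)\,|q(a_{s,t}(y),y-\gamma(t))|}{\sqrt{a_{r,s}(y)}}\,\chi_\rho(y-\gamma(t))+C\,\frac{R_\rho(t-s)}{\sqrt{s-r}}.
$$
The first term is integrated by \eqref{q2}, with $u=a_{s,t}(y)$ and $v=a_{r,t}(y)$. For the second it suffices to show that, for $v\le T$,
$$
\sqrt v\int_0^v\frac{e^{-\lambda u}R_\rho(u)}{\sqrt{v-u}}\,du\le C\int_0^{2T}e^{-\lambda u/4}R_\rho(u)\,du.
$$
This is clear for the part $u\le v/2$. For $u\in[v/2,v]$, the monotonicity of $u^{3/2}R_\rho(u)$ gives $e^{-\lambda u}R_\rho(u)\le\frac8v\int_v^{2v}e^{-\lambda u'/4}R_\rho(u')\,du'$, which settles the other part.
\end{proof}

\begin{lemma}\label{contraction}
There are $\delta>0$ and $S\in(0,1)$ such that
\begin{equation}\label{unif}
\int_{\{i\,:\,|\gamma_i(t)-x|\le\delta\}}w_i\,m(di)\le S\qquad\text{for all }(t,x).
\end{equation}
Put $\theta=(1+S)/2$. For $\lambda$ large enough and all $(s,j)$,
\begin{gather}
\int_Iw_i\big[\chi_\delta(\gamma_j(s)-\gamma_i(s))+\eta_\delta(\lambda)\big]\,m(di)\le\theta w_j,\label{weights}\\
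\int_Im(di)\,w_i\int_s^Te^{-\lambda t}|K(s,\gamma_j(s);t,\gamma_i(t))|\,dt\le\theta w_je^{-\lambda s}.\label{L1}
\end{gather}
\end{lemma}

\begin{proof}
If \eqref{unif} fails for all $\delta$ and $S$, there are $(t_n,x_n)$ such that the sets $I_n=\{i:|\gamma_i(t_n)-x_n|\le1/n\}$ satisfy $\int_{I_n}w\,dm>1-1/n$. We may assume that $t_n\to t$ and $x_n\to x\in[-\infty,\infty]$. Then $\limsup I_n\subset\{i:\gamma_i(t)=x\}$, and Fatou's lemma contradicts (H2).

The label $j$ does not contribute to $\int w_i\chi_\delta(\gamma_j(s)-\gamma_i(s))m(di)$, because $\chi_\delta(0)=0$. This integral is therefore at most
$$S-m(\{j\})\,w_j=S-1+w_j\le Sw_j,$$
where we used $w_j\le1$. Since $w_j\ge1/(1+m(I))$, \eqref{weights} follows for large $\lambda$. Finally \eqref{L1} follows from \eqref{weights} and from \eqref{forward} with $g(t)=e^{-\lambda(t-s)}$ on $[s,T]$.
\end{proof}

From now on such a $\lambda$ is fixed.

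\begin{proof}[Proof of Proposition \ref{series}]
We show by induction that, with a constant independent of $n$,
$$|p_n(r,x;s,\gamma_i(s))|\le C\theta^nw_i\,e^{\lambda(s-r)}\,a_{r,s}(\gamma_i(s))^{-1/2}\qquad\text{for all }s>r,\ i\in I.$$
For $n=0$ this follows from Proposition \ref{heat}. If it holds for $n$, then \eqref{backward} bounds the integral defining $p_{n+1}(r,x;t,y)$, with absolute values inside, by
$$
C\theta^ne^{\lambda(t-r)}\,a_{r,t}(y)^{-1/2}\int_Iw_i\big[\chi_\delta(y-\gamma_i(t))+\eta_\delta(\lambda)\big]\,m(di).
$$
For $y=\gamma_j(t)$, \eqref{weights} closes the induction. For arbitrary $y$ the last integral is at most $m(I)+1$, which gives the stated bound. Summing over $n$ gives \eqref{duhamel}.
\end{proof}

\subsection{A Tanaka formula on curves}

For an $\omega$-curve $\gamma$ and a Borel function $g:[0,T]\to[-1,1]$, consider the potentials
$$
U^\gamma(s,x)=\int_s^Tg(t)\,a(t,\gamma(t))\,p(s,x;t,\gamma(t))\,dt,\qquad
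V^\gamma(s,x)=\int_s^Tg(t)\,K(s,x;t,\gamma(t))\,dt,
$$
and their averages $U^\gamma_\eps=\int U^{\gamma+z}\varphi_\eps(z)dz$ and $V^\gamma_\eps=\int V^{\gamma+z}\varphi_\eps(z)dz$. All four are bounded by $C$, by Proposition \ref{heat} and \eqref{forward}. The next lemma is a form of the classical jump relation for single layer potentials.

\begin{lemma}\label{jump}
i) Let $\rho>0$. As $\eps\to0$, uniformly in $s,x,g$ and $\gamma$,
$$|U^\gamma_\eps-U^\gamma|(s,x)=o(1),\qquad|V^\gamma_\eps-V^\gamma|(s,x)\le C\chi_\rho(x-\gamma(s))+o(1).$$
In particular $V^\gamma_\eps\to V^\gamma$ at every point.

ii) If $g\equiv1$ and $s<T$, then $V^{\gamma+z}(s,x)\to V^\gamma(s,x)\pm\1_{\{x=\gamma(s)\}}$ and $U^{\gamma+z}(s,x)\to U^\gamma(s,x)$ as $z\to0\pm$.
\end{lemma}

\begin{proof}
Split the integrals defining $U^{\gamma+z}$ and $V^{\gamma+z}$ at $t=(s+h)\wedge T$. For fixed $h$, the later parts converge uniformly as $z\to0$, by the H\"older continuity in $y$ of $a$, $p$ and $p'$.

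The early part of $U^{\gamma+z}$ is $O(\sqrt h)$. If $|x-\gamma(s)|>\rho$ and $|z|<\rho/2$, the early part of $V^{\gamma+z}$ is $O(\int_0^hR_{\rho/2})$, by \eqref{forward}. If $x=\gamma(s)$, then by \eqref{expansion} it equals
$$\int_s^{(s+h)\wedge T}g(t)\,a(t,x)\,q(a_{s,t}(x),z)\,dt+O\Big(\int_0^hR\Big).$$
The first term is odd in $z$, so it vanishes at $z=0$ and also after averaging against $\varphi_\eps$. When $g\equiv1$ it tends to $\pm1$ as $z\to0\pm$. Both assertions follow by letting $h\to0$.
\end{proof}

We prove Proposition \ref{lt} together with the following formula.

\begin{proposition}\label{tanaka}
Let $X$ be a $\sigma$-process, and let $\gamma$ and $g$ be as above. Then $\int_r^\cdot g\,dL^{\gamma,\eps}(X)$ converges in probability, uniformly in time, to
\begin{equation}\label{tan}
\int_r^tg\,dL^\gamma(X)=U^\gamma(r,x)-U^\gamma(t,X_t)+\int_r^tV^\gamma(s,X_s)\,dX_s .
\end{equation}
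The function $U^\gamma$ is continuous, and Lipschitz in $x$ uniformly in time.
\end{proposition}

\begin{proof}
Let $f_t(y)=g(t)a(t,y)\varphi_\eps(y-\gamma(t))$, with $f_t=0$ for $t>T$. Then $U^\gamma_\eps(s,\cdot)=\int_s^TP_{s,t}f_t\,dt$ and $\partial_xU^\gamma_\eps=V^\gamma_\eps$. The truncated function $u_h(s,\cdot)=\int_{(s+h)\wedge T}^TP_{s,t}f_t\,dt$ is Lipschitz in $s$ and $C^2$ in $x$ with bounded derivatives, and
$$\partial_su_h+\tfrac12a\,\partial_x^2u_h=-P_{s,s+h}f_{s+h}.$$
It\^o's formula applies to $u_h(t,X_t)$, as one sees by mollifying in $x$.

Let $h\to0$. Then $u_h\to U^\gamma_\eps$ and $\partial_xu_h\to V^\gamma_\eps$ uniformly. Also $P_{s,s+h}f_{s+h}(X_s)-f_{s+h}(X_{s+h})\to0$ uniformly in $s\le T-h$, because the $f_t$ are bounded and uniformly equicontinuous. We obtain
\begin{equation}\label{taneps}
\int_r^tg\,dL^{\gamma,\eps}(X)=U^\gamma_\eps(r,x)-U^\gamma_\eps(t,X_t)+\int_r^tV^\gamma_\eps(s,X_s)\,dX_s.
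\end{equation}
By Lemma \ref{jump} and dominated convergence for stochastic integrals, this converges to the right side of \eqref{tan}. The case $g\equiv1$ proves Proposition \ref{lt}; the support property holds because $\varphi$ has compact support.

The identity \eqref{tan} then holds for continuous $g$, by weak convergence of the measures $dL^{\gamma,\eps}$. Both of its sides are stable under bounded pointwise convergence of $g$, so it holds for Borel $g$. Finally $U^\gamma$ is the uniform limit of the continuous functions $U^\gamma_\eps$, and $|\partial_xU^\gamma_\eps|\le C$.
\end{proof}

\section{Law of a solution, Markov property and uniqueness}

In this section $X$ is a solution of \eqref{sde}, and \eqref{A} is not assumed. We write $L^i=L^{\gamma_i}(X)$ and $\Gamma_t=\int_IL^i_t\,m(di)$, so that $|dA|\le d\Gamma$.

\subsection{Markov property}

\begin{proposition}\label{law}
Let $\tau$ be a stopping time with values in $[r,T]$, and let $\xi$ be the indicator of an event of $\cF_\tau$. Then, for all $i\in I$,
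\begin{equation}\label{mean}
\E\big[\xi\,\1_{\{t>\tau\}}\,dL^i_t\big]=a(t,\gamma_i(t))\,\E\big[\xi\,p^\nu(\tau,X_\tau;t,\gamma_i(t))\big]\,dt .
\end{equation}
Moreover assertion ii) of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
\emph{1st step: integrability.} Let $\zeta_N=T\wedge\inf\{t:\int_r^t|dA|\ge N\}$ and $\ell_i=\E\int_r^{\zeta_N}e^{-\lambda t}dL^i_t$. Formula \eqref{tan} with $g(t)=e^{-\lambda t}$ gives
$$\ell_i\le C+\E\int_r^{\zeta_N}|V^{\gamma_i}(s,X_s)|\,|dA_s|\le C(1+N).$$
(This holds for any $\sigma$-process, so the last term of \eqref{sde} is always well defined.) In the middle expression, use $|dA|\le\int m(dj)\,dL^j$ and the fact that $X_s=\gamma_j(s)$ for $dL^j$-almost all $s$. By \eqref{L1},
$$\int_Iw_i\ell_i\,m(di)\le C+\theta\int_Iw_j\ell_j\,m(dj)<\infty.$$
So this integral is bounded independently of $N$, and $\E\,\Gamma_T\le C$. By \eqref{tan} again, $\sup_i\E L^i_T\le C$.

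\medskip
\emph{2nd step: the mean local times.} Let $\mu_i(dt)$ be the left side of \eqref{mean}. Write \eqref{tan} between $\tau$ and $T$, multiply by $\xi$ and take expectations:
$$\int g\,d\mu_i=\E\big[\xi\,U^{\gamma_i}(\tau,X_\tau)\big]+\int_Im(dj)\int\mu_j(ds)\,\beta(s,j)\,V^{\gamma_i}(s,\gamma_j(s)).$$
Since $g$ is arbitrary, Fubini's theorem shows that $\mu_i$ has the density
\begin{equation}\label{volterra}
a(t,\gamma_i(t))\,\E\big[\xi\,p(\tau,X_\tau;t,\gamma_i(t))\big]+\int_Im(dj)\int_{[r,t)}\mu_j(ds)\,\beta(s,j)\,K(s,\gamma_j(s);t,\gamma_i(t)).
\end{equation}
By \eqref{duhamel}, the right sides of \eqref{mean} satisfy the same linear system. Let $\Delta_i$ be the difference of the two sides of \eqref{mean}, and put
$$\|\Delta\|=\int_Im(di)\,w_i\int e^{-\lambda t}\,|\Delta_i|(dt)<\infty.$$
Then \eqref{L1} gives $\|\Delta\|\le\theta\|\Delta\|$. Hence $\Delta_i=0$ for $m$-almost all $i$, and then for all $i$ by \eqref{volterra}.

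\medskip
\emph{3rd step: the law at a fixed time.} Let $\psi$ be bounded and Lipschitz. On $\{\tau<t-h\}$, apply It\^o's formula to $P_{s,t}\psi(X_s)$ for $\tau\le s\le t-h$. Multiply by $\xi$, take expectations and let $h\to0$:
$$
\E\big[\xi\1_{\{\tau<t\}}\psi(X_t)\big]=\E\big[\xi\1_{\{\tau<t\}}P_{\tau,t}\psi(X_\tau)\big]+\int_Im(dj)\int_r^t\mu_j(ds)\,\beta(s,j)\,\partial_xP_{s,t}\psi(\gamma_j(s)).
$$
The limit is justified by \eqref{mean}, the bound $|\partial_xP_{s,t}\psi|\le C\|\psi\|_\infty(t-s)^{-1/2}$, and the identity $\int_\tau^t(s-\tau)^{-1/2}(t-s)^{-1/2}ds=\pi$. By \eqref{mean} and \eqref{duhamel}, the right side equals $\E[\xi\int\psi(y)\,p^\nu(\tau,X_\tau;t,y)\,dy]$. This is the strong Markov property. Taking $\tau$ deterministic, we see that $p^\nu$ determines the finite dimensional laws of $X$.
\end{proof}

\subsection{Kolmogorov's continuity criterion}

\begin{proposition}\label{kolmo}
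For $r\le s\le t\le T$, we have $\E(\Gamma_t-\Gamma_s)^4+\E|X_t-X_s|^4\le C(t-s)^2$.
\end{proposition}

\begin{proof}
By \eqref{mean} and Proposition \ref{series}, $\E[\Gamma_t-\Gamma_\tau\mid\cF_\tau]\le C\sqrt{t-s}$ for every stopping time $\tau\in[s,t]$. The energy inequality \cite[Chap.~VI]{DM} says that a continuous increasing process whose potential is bounded by $b$ has $k$-th moment at most $k!\,b^k$. This bounds the first term. The second follows from the Burkholder inequality.
\end{proof}

\subsection{Pathwise uniqueness}

\begin{proposition}\label{pathwise}
If $\alpha\ge1/2$, two solutions $X,X'$ with the same starting point and the same $W$ are indistinguishable.
\end{proposition}

\begin{proof}
Let $D=X-X'$. Since $d\langle D\rangle\le C|D|\,dt$, the integral $\int\1_{\{D>0\}}D^{-1}d\langle D\rangle$ is finite. By the occupation formula the right local time of $D$ at $0$ vanishes, so $D^+=\int\1_{\{D>0\}}dD$. Thus $Y=X\vee X'$ is a $\sigma$-process, and
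\begin{equation}\label{max}
dY=\1_{\{D>0\}}dX+\1_{\{D\le0\}}dX'.
\end{equation}

We claim that every continuous semimartingale $Z$ with $|Z|\le C|D|$ satisfies
\begin{equation}\label{claim}
\1_{\{D_t>0\}}Z_t=\int_r^t\1_{\{D_s>0\}}\,dZ_s.
\end{equation}
Let $\tau_1<\tau_1'<\tau_2<\cdots$ be the successive times at which $D$ reaches $\eps$, returns to $0$, reaches $\eps$ again, and so on. Put $H^\eps=\sum_k\1_{[\tau_k,\tau'_k)}$ and $J^\eps_t=\#\{k:\tau_k\le t\}$. Then $\1_{\{D\ge\eps\}}\le H^\eps\le\1_{\{D>0\}}$. As $Z$ vanishes at the times $\tau_k'$,
$$\int_r^tH^\eps\,dZ=H^\eps_tZ_t-\sum_{\tau_k\le t}Z_{\tau_k}.$$
For $Z=D$ the sum equals $\eps J^\eps_t$, while the other two terms tend to $D^+_t$. Hence $\eps J^\eps_t\to0$ in probability. For general $Z$ the sum is at most $C\eps J^\eps_t$ in absolute value, and \eqref{claim} follows.

Now take $g\equiv1$ and $Z_t=U^\gamma(t,X_t)-U^\gamma(t,X'_t)$, which is allowed by Proposition \ref{tanaka}. We have $U^\gamma(t,Y_t)=U^\gamma(t,X'_t)+\1_{\{D_t>0\}}Z_t$. So \eqref{claim}, \eqref{tan} and \eqref{max} give
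$$dU^\gamma(t,Y_t)=V^\gamma(t,Y_t)\,dY_t-\1_{\{D_t>0\}}dL^\gamma_t(X)-\1_{\{D_t\le0\}}dL^\gamma_t(X').$$
Comparing with \eqref{tan} written for $Y$, we get
$$dL^\gamma(Y)=\1_{\{D>0\}}dL^\gamma(X)+\1_{\{D\le0\}}dL^\gamma(X').$$
Together with \eqref{max}, this shows that $Y$ solves \eqref{sde}. By Proposition \ref{law}, $X_t$, $X'_t$ and $X_t\vee X'_t$ have the same law, so they are almost surely equal.
\end{proof}

\section{Existence of a solution}

\subsection{Part I: the case of piecewise constant data}

\begin{lemma}\label{step}
Suppose that $[0,T]$ is a finite union of intervals, on each of which one of the following holds: $\beta=0$; or $\beta$ and the curves do not depend on time, and the atoms of $\nu_t$ lie in $(-1,1)$. Then \eqref{sde} has a weak solution.
\end{lemma}

\begin{proof}
On each interval the equation reads $dX=\sigma(t,X)dW+\int\nu(dy)\,dL^y(X)$, for a fixed finite signed measure $\nu$. We use Le Gall's transformation \cite{LG}. Let $\nu^c$ be the continuous part of $\nu$, and put
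$$f(y)=e^{-2\nu^c((-\infty,y])}\prod_{z\le y}\frac{1-\nu(\{z\})}{1+\nu(\{z\})},\qquad F(y)=\int_0^yf.$$
By the It\^o--Tanaka formula, $X$ solves the equation if and only if $Y=F(X)$ solves $dY=f(F^{-1}(Y))\,\sigma(t,F^{-1}(Y))\,dW$. The dependence of $\sigma$ on time plays no role in this computation. The new coefficient is bounded away from $0$ and $\infty$, so its martingale problem is well posed, and the laws depend measurably on the starting point. We concatenate the solutions over the successive intervals.
\end{proof}

\subsection{The convergence result}

The following quantity measures the pairs of curves that are close without touching:
$$N_\rho(t)=\int_I\!\int_I\chi_\rho(\gamma_i(t)-\gamma_j(t))\,m(di)\,m(dj).$$
By dominated convergence, $\int_0^TN_\rho\,dt\to0$ as $\rho\to0$.

\begin{proposition}\label{conv}
Keep $\sigma$ and $m$ fixed. Let $(\beta^n,\gamma^n)$ be data satisfying {\rm(H1)} and \eqref{unif} with the same $\omega,\delta,S$, and let $N^n_\rho$ be the corresponding quantities. Suppose that $\gamma^n_i(t)\to\gamma_i(t)$ for all $(t,i)$, that $\beta^n\to\beta$ weakly-$*$ in $L^\infty(dt\otimes m)$, and that
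\begin{equation}\label{sep}
\lim_{\rho\to0}\limsup_{n\to\infty}\int_0^TN^n_\rho(t)\,dt=0.
\end{equation}
If $(X^n,W^n)$ are solutions for these data, started from $(r,x)$ with $W^n_r=0$, then their laws are tight, and every limit point is a solution for $(\beta,\gamma)$.
\end{proposition}

\begin{proof}
\emph{1st step: tightness.} The constants of Sections 3 and 4 do not depend on $n$. By Proposition \ref{kolmo}, $(X^n,A^n,W^n)$ is tight. Passing to a subsequence and using Skorokhod's representation, we may assume that it converges uniformly, almost surely, to some $(X,A,W)$. By lower semicontinuity, $\E\int_r^T|dA|\le C$.

Put $M=X-x-A$. The processes $M$, $W$, $W_t^2-t$, $M^2-\int a(s,X_s)ds$ and $MW-\int\sigma(s,X_s)ds$ are limits of martingales bounded in $L^2$. So they are martingales for the filtration of $(X,A,W)$. It follows that $W$ is a Brownian motion and that $M=\int\sigma(s,X_s)dW_s$. Hence $X$ is a $\sigma$-process.

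\medskip
\emph{2nd step: a uniform approximation of the drift.} Fix $t$ and put
$$A^{n,\eps}_t=\int_Im(di)\int_r^t\beta^n(s,i)\,dL^{\gamma^n_i,\eps}_s(X^n).$$
Subtract \eqref{tan} from \eqref{taneps} at time $T$, with $\gamma=\gamma^n_i$ and $g=\beta^n(\cdot,i)\1_{[0,t]}$:
\begin{equation}\label{error}
A^{n,\eps}_t-A^n_t=\int_Im(di)\Big[\big(U_\eps^{\gamma^n_i}-U^{\gamma^n_i}\big)(r,x)+\int_r^T\big(V_\eps^{\gamma^n_i}-V^{\gamma^n_i}\big)(s,X^n_s)\,dX^n_s\Big].
\end{equation}
We estimate this by Lemma \ref{jump} i). The density of $X^n_s$ is at most $C(s-r)^{-1/2}$, so the martingale part of the inner integral has $L^2$ norm at most $C\sqrt\rho+o(1)$. For the finite variation part we use $\E\,dL_s^{\gamma^n_j}(X^n)\le C(s-r)^{-1/2}ds$, which follows from \eqref{mean}. Altogether
$$\E|A^{n,\eps}_t-A^n_t|\le C\sqrt\rho+C\int_r^T\frac{N^n_\rho(s)}{\sqrt{s-r}}\,ds+o(1),$$
where $o(1)\to0$ as $\eps\to0$, for fixed $\rho$ and uniformly in $n$. Since $N^n_\rho\le m(I)^2$, \eqref{sep} yields
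\begin{equation}\label{double}
\lim_{\eps\to0}\limsup_{n\to\infty}\E|A^{n,\eps}_t-A^n_t|=0.
\end{equation}

\medskip
\emph{3rd step: identification of the limit.} Define $A^\eps_t$ in the same way from $(X,\beta,\gamma)$. For fixed $\eps$, the functions $(s,i)\mapsto a(s,X^n_s)\varphi_\eps(X^n_s-\gamma^n_i(s))$ converge in $L^1(ds\otimes m)$, almost surely. So $A^{n,\eps}_t\to A^\eps_t$. By \eqref{double} and Fatou's lemma, $A^\eps_t\to A_t$ in $L^1$.

On the other hand, write the analogue of \eqref{error} for the $\sigma$-process $X$. Dominated convergence gives $A^\eps_t\to\int_Im(di)\int_r^t\beta(s,i)\,dL^{\gamma_i}_s(X)$ in $L^1$. Thus $X$ solves \eqref{sde}.
\end{proof}

\subsection{Part II: the general case}

\begin{theorem}\label{exist}
Under \eqref{A}, equation \eqref{sde} has a weak solution for every $(r,x)$.
\end{theorem}

\begin{proof}
We freeze the data during most of each cell of a fine grid, and switch the skewness off while the curves move. Extend the data by $\gamma_i(t)=\gamma_i(T)$ and $\beta(t,i)=0$ for $t>T$. Choose $h_n\in(0,1/n]$ such that
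\begin{equation}\label{hn}
\sum_n\int_0^{h_n}\omega(nu)\,u^{-3/2}\,du<\infty.
\end{equation}
Consider the grid $t_k=u_n+kh_n$, $k\in\mathbb Z$, where $u_n\in[0,h_n)$ is chosen below. For $t\in[t_{k-1},t_k)$ put
$$[t]_n=t_k,\qquad\kappa_n(t)=\min\big(t_k,\ t_{k-1}+n(t-t_{k-1})\big).$$
The set $\{t\in[0,T]:\kappa_n(t)\ne[t]_n\}$ has measure $O(1/n)$. Define
$$\gamma^n_i=\gamma_i\circ\kappa_n,\qquad\beta^n(t,i)=\Big(1-\frac1n\Big)\beta([t]_n,i)\,\1_{\{\kappa_n(t)=[t]_n\}}.$$

The curves $\gamma^n_i$ converge to $\gamma_i$ and satisfy \eqref{unif} with the same $\delta$ and $S$. The map $\kappa_n$ is $n$-Lipschitz and $t\le\kappa_n(t)\le t+h_n$. So all the curves have the nondecreasing modulus
$$\omega^*(u)=\sup_n\omega\big(\min(nu,u+h_n)\big)\le\omega(2u)+\sum_n\omega(nu)\1_{\{u<h_n\}},$$
which satisfies the integral condition of (H1) by \eqref{hn}.

We choose $u_n$ by the classical device of averaging over shifts of the grid. Let
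$$d(t,t')=\int_I|\beta(t,i)-\beta(t',i)|\,m(di)+\sum_{l\ge1}2^{-l}|N_{1/l}(t)-N_{1/l}(t')|.$$
The mean of $\int_0^Td(t,[t]_n)\,dt$ over $u_n\in[0,h_n)$ is $h_n^{-1}\int_0^{h_n}\!\int_0^Td(t,t+v)\,dt\,dv$. It tends to $0$ by continuity of translations in $L^1$. Moreover, for almost every $u_n$, the inequality in \eqref{A} holds at all positive grid points. We can therefore choose $u_n$ with this property and with $\int_0^Td(t,[t]_n)\,dt\to0$.

Then $\beta^n\to\beta$ in $L^1(dt\otimes m)$. Since $N^n_\rho=N_\rho\circ\kappa_n$, we also have $\int_0^TN^n_{1/l}\to\int_0^TN_{1/l}$ for each $l$, which gives \eqref{sep}. Lemma \ref{step} provides solutions for $(\beta^n,\gamma^n)$, and Proposition \ref{conv} concludes the proof.
\end{proof}

\section{Proof of the main results}

\subsection{Necessity of condition \eqref{A}}

The first step below adapts the comparison of one-sided local times used in \cite{HS}.

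\begin{proposition}\label{nec}
If \eqref{sde} has a weak solution for every $(r,x)$, then \eqref{A} holds.
\end{proposition}

\begin{proof}
Suppose that \eqref{A} fails. An atom of $\nu_t$ is carried by a set of labels of positive measure. So, by Fubini's theorem, there is a curve $\gamma=\gamma_i$ for which the Borel set $B=\{t:|\nu_t(\{\gamma(t)\})|>1\}$ has positive Lebesgue measure.

\medskip
\emph{1st step: no solution accumulates local time on $\gamma$ during $B$.} By \eqref{tan} and Lemma \ref{jump} ii), as $z\to0\pm$,
$$L^{\gamma+z}_t(X)\longrightarrow L^\gamma_t(X)\pm\int_r^t\1_{\{X_s=\gamma(s)\}}\,dX_s$$
in probability. Both limits are nondecreasing in $t$. Hence the martingale part of the integral vanishes, and $\1_{\{X=\gamma\}}|dA|\le dL^\gamma(X)$.

Next, $\1_{\{\gamma_j=\gamma\}}dL^{\gamma_j}(X)=\1_{\{\gamma_j=\gamma\}}dL^\gamma(X)$ for every $j$. Indeed this is true of the approximations in Proposition \ref{tanaka}, with $g=\1_{\{\gamma_j=\gamma\}}$. Therefore
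$$\1_{\{X_s=\gamma(s)\}}\,dA_s=\nu_s(\{\gamma(s)\})\,dL^\gamma_s(X).$$
The two facts together give $\int_BdL^\gamma(X)=0$.

\medskip
\emph{2nd step: some solution does.} Put $n_\rho(s)=\int_I\chi_\rho(\gamma_j(s)-\gamma(s))\,m(dj)$. Choose $r<T$ which is a density point of $B$ and a Lebesgue point of every $n_{1/l}$, $l\ge1$. Let $X$ start from $(r,\gamma(r))$, and take $g=\1_{B\cap[r,r+h]}$. By the first step and \eqref{tan},
$$U^\gamma(r,\gamma(r))=-\E\int_r^{r+h}V^\gamma(s,X_s)\,dA_s.$$
The Gaussian lower bound and $\omega(u)\le C\sqrt u$ show that the left side is at least $c\,h^{-1/2}|B\cap[r,r+h]|$. By \eqref{forward} and \eqref{mean}, the right side is at most
$$C\int_r^{r+h}\Big(n_{1/l}(s)+\int_0^hR_{1/l}(u)\,du\Big)\frac{ds}{\sqrt{s-r}}.$$
Divide by $\sqrt h$ and let $h\to0$. As $n_{1/l}$ is bounded and $r$ is a Lebesgue point, we get $c\le C\,n_{1/l}(r)$ for every $l$. This is impossible, since $n_{1/l}(r)\to0$.
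\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{stab} and of Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion i) is Theorem \ref{exist} together with Proposition \ref{nec}. Assertion ii) was proved in Proposition \ref{law}. Assertion iii) follows from Proposition \ref{pathwise} and the Yamada--Watanabe theorem, by which weak existence and pathwise uniqueness imply strong existence. Its general form \cite{Ku} applies because the local times are limits in probability of functionals of $X$, so that \eqref{sde} is a condition on the joint law of $(X,W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
The curves do not depend on $n$, so \eqref{sep} holds. Proposition \ref{conv} gives solutions for $\beta$ from every starting point, hence \eqref{A}. With uniqueness in law it gives $X^n\to X$ in law.

If $\alpha\ge1/2$, every solution equals $\Phi(W)$ for one measurable map $\Phi$, and $(X^n,W)\to(\Phi(W),W)$ in law. Approximating $\Phi$ in Wiener measure by continuous maps, we get $(X^n,\Phi(W))\to(\Phi(W),\Phi(W))$ in law. Thus $X^n-X\to0$ in probability.
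\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $f=1/\sigma_0$, $F(y)=\int_0^yf$, $f_\pm(y)=f(y\pm)$ and $\bar f=(f_++f_-)/2$. Let
$$b(t,y)=\nu_t(\{y\}),\qquad k(t,y)=\tfrac12\big[f_+(1+b)+f_-(1-b)\big].$$
As a convex combination of $f_+$ and $f_-$, $k$ is bounded away from $0$ and $\infty$. Let $\tilde\nu_t$ be the image under $F$ of $k(t,\cdot)^{-1}(\bar f\,\nu_t+\frac12df)$. These measures are dominated by one finite measure. The atom $\tilde b$ of $\tilde\nu_t$ at $F(y)$ satisfies
$$1\pm\tilde b=f_\pm\,(1\pm b)/k\ge0.$$
So Theorem \ref{main} applies to the equation with fixed interfaces, drift measures $\tilde\nu_t$ and diffusion coefficient $\sigma_1(t,F^{-1}(\cdot))$. It remains to check that $X$ solves \eqref{sde} if and only if $Y=F(X)$ solves this equation.

If one of $X,Y$ is a continuous semimartingale, so is the other. The It\^o--Tanaka and occupation formulas \cite[Chap.~VI]{RY} then give
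\begin{equation}\label{scale}
dY=\bar f(X)\,dX+\tfrac12\int df(y)\,dL^y(X),\qquad L^{F(y)\pm}(Y)=f_\pm(y)\,L^{y\pm}(X),
\end{equation}
where $L^{y\pm}(X)=L^y(X)\pm\int\1_{\{X=y\}}dX$ are the one-sided local times. If $X$ solves its equation, then $dL^{y\pm}(X)=(1\pm b)\,dL^y(X)$. If $Y$ solves its equation, then $dL^{F(y)\pm}(Y)=(1\pm\tilde b)\,dL^{F(y)}(Y)$. In both cases the second identity of \eqref{scale} yields $dL^{F(y)}(Y)=k\,dL^y(X)$. The first identity then turns each equation into the other. Here we use that $X$ spends no time in the countable set where $\bar f\sigma_0\ne1$.
\end{proof}

\section{Sharpness of the assumptions on the curves}

In this section $\sigma\equiv1$ and $(r,x)=(0,0)$. The curves are absolutely continuous, and $L^\gamma(X)$ is the symmetric local time of $X-\gamma$ at $0$.

\begin{proposition}
In each of the following cases \eqref{A} holds, but uniqueness in law fails.
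\begin{itemize}
\item[i)] $I=\{-1,1\}$, $m$ is the counting measure, $\gamma_i(t)=it$ and $\beta(t,i)=i$. Here {\rm(H1)} holds, and the integral in {\rm(H2)} equals $1$ at the origin and is at most $1/2$ elsewhere.
\item[ii)] There is one curve, of mass $1$, with $\beta\equiv1$, $\gamma(0)=0$ and $\gamma(t)=2\sqrt{t\log\log(1/t)}$, and $T$ is small. Here {\rm(H2)} holds, and $\gamma$ has modulus $2\sqrt{u\log\log(1/u)}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\gamma$ be absolutely continuous with $\gamma(0)=0$. Let $X=W+A$, with $A_t=\sup_{s\le t}(\gamma(s)-W_s)$, be the Skorokhod reflection of $W$ above $\gamma$. The semimartingale $Y=X-\gamma$ is nonnegative and spends zero time at $0$. The symmetric Tanaka formula gives $L^0(Y)=\int\1_{\{Y=0\}}dY=A$. Hence $X=W+L^\gamma(X)$.

In case i), the reflection above $\gamma_1$ does not meet $\gamma_{-1}$ at positive times, so it solves \eqref{sde}. By symmetry, so does the reflection below $\gamma_{-1}$.

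In case ii), $\gamma$ is increasing and concave for small $T$, so it is its own modulus. The reflection above $\gamma$ is one solution. By the law of the iterated logarithm, $\tau=T\wedge\inf\{t>0:W_t\ge\gamma(t)\}$ is almost surely positive. The process that equals $W$ up to $\tau$, and is reflected above $\gamma$ afterwards, has no local time on $\gamma$ before $\tau$. It is therefore a second solution, and it lies strictly below $\gamma$ on $(0,\tau)$.
\end{proof}

\begin{remark}
We do not know what happens for moduli between (H1) and case ii), for instance for $\omega(u)=\sqrt u$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BB} R.~F. Bass and K.~Burdzy, \emph{The supremum of Brownian local times on H\"older curves}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{37} (2001), 627--642.

\bibitem{BO} S.~Bouhadou and Y.~Ouknine, \emph{On the time inhomogeneous skew Brownian motion}, Bull. Sci. Math. \textbf{137} (2013); arXiv:1204.0718.

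\bibitem{CHXZ} Z.-Q. Chen, E.~Hu, L.~Xie and X.~Zhang, \emph{Heat kernels for non-symmetric diffusion operators with jumps}, J. Differential Equations \textbf{263} (2017); arXiv:1611.05762.

\bibitem{DM} C.~Dellacherie and P.-A. Meyer, \emph{Probabilities and Potential B}, North-Holland, 1982.

\bibitem{EM1} P.~\'Etor\'e and M.~Martinez, \emph{On the existence of a time inhomogeneous skew Brownian motion and some related laws}, Electron. J. Probab. \textbf{17} (2012); arXiv:1107.2282.

\bibitem{EM2} P.~\'Etor\'e and M.~Martinez, \emph{Time inhomogeneous stochastic differential equations involving the local time of the unknown process, and associated parabolic operators}, Stochastic Process. Appl. \textbf{128} (2018); arXiv:1608.07149.

\bibitem{HS} J.~M. Harrison and L.~A. Shepp, \emph{On skew Brownian motion}, Ann. Probab. \textbf{9} (1981), 309--313.

\bibitem{KOS} B.~Kopytko, M.~Osypchuk and R.~Shevchuk, \emph{Diffusion in media with membranes and some nonlocal parabolic problems}, Ukr. Mat. Zh. \textbf{75} (2023), no.~11.

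\bibitem{KS} B.~Kopytko and R.~Shevchuk, \emph{On one-dimensional diffusion processes with moving membranes}, J. Appl. Math. Comput. Mech. \textbf{21} (2022), no.~3, 45--57.

\bibitem{Ku} T.~G. Kurtz, \emph{The Yamada--Watanabe--Engelbert theorem for general stochastic equations and inequalities}, Electron. J. Probab. \textbf{12} (2007), 951--965.

\bibitem{LG} J.-F. Le Gall, \emph{One-dimensional stochastic differential equations involving the local times of the unknown process}, Lecture Notes in Math. 1095, Springer, 1984, 51--82.

\bibitem{LZ} D.~Luo and G.~Zhao, \emph{Strong solvability and its failure for critical SDEs}, arXiv:2610.41128.

\bibitem{Po} N.~I. Portenko, \emph{Generalized Diffusion Processes}, Amer. Math. Soc., 1990.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{SY} C.~Stricker and M.~Yor, \emph{Calcul stochastique d\'ependant d'un param\`etre}, Z. Wahrsch. Verw. Gebiete \textbf{45} (1978), 109--133.

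\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{Tr1} G.~Trutnau, \emph{Weak existence of the squared Bessel process and CIR process with skew reflection on a deterministic time dependent curve}, arXiv:0804.0119.

\bibitem{Tr2} G.~Trutnau, \emph{Pathwise uniqueness of the squared Bessel and CIR processes with skew reflection on a deterministic time dependent curve}, arXiv:0804.0123.

\bibitem{We} S.~Weinryb, \emph{\'Etude d'une \'equation diff\'erentielle stochastique avec temps local}, S\'eminaire de Probabilit\'es XVII, Lecture Notes in Math. 986, Springer, 1983, 72--77.

\bibitem{Wi} D.~Wilson, \emph{The local time-space integral and stochastic differential equations}, arXiv:1812.07566.

\end{thebibliography}

\end{document}
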